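\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Lower and upper spectral gaps without topology]{Comparing Lower and Upper Spectral Gaps without Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the sharp comparisons between the lower
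and upper spectral gaps of a nonnegative symmetric matrix, due to Ding, Hu,
Liu and Zhou. Their argument applies Dold's theorem on equivariant maps to a
nonlinear map of complex vectors. Ours places a single auxiliary matrix, the
entrywise product of the given matrix with a correlation matrix, between the
two ends of the spectrum. It yields the comparisons for individual gaps and
for partial sums, at all indices at once.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and related works}
Let $1=\mu_1\ge\cdots\ge\mu_n\ge-1$ be the normalized adjacency eigenvalues
of a finite connected graph on $n\ge2$ vertices. If the graph is bipartite,
its spectrum is symmetric, and the lower gap $1+\mu_{n-m+1}$ equals the upper
gap $1-\mu_m$. Part of this symmetry survives in every graph: eigenvalues near
$-1$ force eigenvalues near $1$.

Breuillard, Green, Guralnick and Tao~\cite[Proposition~E.1]{BGGT} found an
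instance of this phenomenon in Cayley graphs. Quantitative forms are due to
Biswas, Saha, Li and Liu, and others; see \cite[Section~1.1]{DHLZ} for
references. As explained there, Liu's higher-order dual Cheeger
inequality~\cite{Liu} leads to $1+\mu_{n-m+1}\ge c(m)(1-\mu_m)^2$ with
$c(m)>0$ for general graphs. Buhai, Hua, Steurer and
V\'ari-Kakas~\cite[Theorem~4.1]{BHSV} bounded the number of very negative
eigenvalues of a nonnegative symmetric matrix by a multiple of the number of
large positive ones. Ding, Hu, Liu and Zhou~\cite{DHLZ} then obtained linear
comparisons with optimal constants and no loss in the index. In this note we
give a simpler proof of their theorem.

\subsection{Comparison of lower and upper spectral gaps}
Throughout, $N\in\R^{n\times n}$ is symmetric and has nonnegative entries.
Its eigenvalues are $\lambda_1\ge\cdots\ge\lambda_n$, and
$\rho=\norm N=\lambda_1$. We denote its upper and lower spectral gaps by
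\[
 \gamma_j=\rho-\lambda_j,\qquad \delta_j=\rho+\lambda_{n-j+1}
 \qquad(1\le j\le n).
\]

\begin{theorem}[{\cite[Theorem~1.1]{DHLZ}}]\label{thm:main}
For every such $N$ and every $1\le m\le n$,
\begin{equation}\label{eq:individual}
 \delta_m\ge\frac{\gamma_m}{4}
\end{equation}
and
\begin{equation}\label{eq:sums}
 \sum_{j=1}^m\delta_j\ge\frac12\sum_{j=1}^m\gamma_j.
\end{equation}
\end{theorem}

The only earlier proof known to us is that of \cite{DHLZ}. It starts from a
trace inequality for two nonlinear transforms of a complex positive
semidefinite matrix, which gives \eqref{eq:sums} by Ky Fan's principle. The
harder inequality \eqref{eq:individual} requires, for each $m$, a test vector
orthogonal to the top $m-1$ eigenvectors. This vector is sought in the image
of a complex subspace under the coordinatewise map $z\mapsto z^2/|z|$. The
map is nonlinear, so counting dimensions does not suffice, and the vector is
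obtained from Dold's Borsuk--Ulam theorem for a group of order three.

\subsection{The method}
We choose one correlation matrix $C$ and consider the entrywise product
$N\circ C$. If $\eta_j$ is $\rho$ minus the $j$-th largest eigenvalue of
$N\circ C$, we show that
\begin{equation}\label{eq:three}
 \eta_m\le2\delta_m,\qquad
 \gamma_m\le2\eta_m,\qquad
 \sum_{j=1}^m\gamma_j\le\sum_{j=1}^m\eta_j
 \qquad(1\le m\le n).
\end{equation}
Theorem~\ref{thm:main} is immediate from these. The first two come from
inequalities between quadratic forms, so monotonicity of eigenvalues takes
the place of the topological argument. The complexification, the nonlinear
map and the trace inequality are not needed. The matrix $C$ is supplied by
the bilinear minimax theorem, and even this can be replaced by a calculus
argument (Remark~\ref{rem:maxcut}).

Several ingredients are borrowed. The normalization of a Gram matrix in the
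proof of Lemma~\ref{lem:choice} goes back to \cite{BHSV} and is also used in
\cite[Section~3.1]{DHLZ}. Representing correlation matrices by anticommuting
matrices is a device of Tsirelson~\cite{Tsirelson}, which Ricard~\cite{Ricard}
applied to entrywise products. Block-diagonal conjugation by such matrices
appears in Bourin, Lee and Lin~\cite{BLL}. Closest to our use of it is
\cite[Theorem~4.1]{DHLZ}, which proves a different, two-sided comparison for
matrices having a vector-valued eigenfunction whose length is a Perron vector.
The third inequality in \eqref{eq:three} is a theorem of Bapat and
Sunder~\cite{BS}, whose short proof we include. Our contribution is the pair
of inequalities in Lemmas~\ref{lem:choice} and~\ref{lem:individual}, which
hold for every $N$.

\subsection{The structure of the paper}
Section~\ref{sec:prelim} fixes notation and recalls standard facts.
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
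Section~\ref{sec:sharp}, which the proof does not use, recovers the nonlinear
refinements of \cite{DHLZ}, describes an explicit choice of $C$, and checks
\eqref{eq:three} on odd cycles.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices}
All matrices are real. We write $\lambda_j(A)$ for the $j$-th largest
eigenvalue of a symmetric matrix $A$, and $A\preceq B$ if $B-A$ is positive
semidefinite. By the Courant--Fischer theorem,
\begin{equation}\label{eq:monotone}
 A\preceq B\quad\Longrightarrow\quad
 \lambda_j(A)\le\lambda_j(B)\ \text{ for all }j.
\end{equation}
Ky Fan's principle~\cite{Fan} states that orthonormal vectors
$v_1,\ldots,v_k$ satisfy
\begin{equation}\label{eq:fan}
 \sum_{j=1}^k\ip{v_j}{Av_j}\le\sum_{j=1}^k\lambda_j(A).
\end{equation}
If $A$ has order $n$, then $A\otimes I_q$ has the eigenvalues of $A$, each
repeated $q$ times. Its quadratic form at $F=(F_1,\ldots,F_n)\in(\R^q)^n$ is
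$\sum_{x,y}A_{xy}\ip{F_x}{F_y}$.

\subsection{Correlation matrices}
A \emph{correlation matrix} is a positive semidefinite matrix
$C\in\R^{n\times n}$ with unit diagonal. Equivalently,
$C_{xy}=\ip{u_x}{u_y}$ for some unit vectors $u_1,\ldots,u_n\in\R^n$. We put
$(N\circ C)_{xy}=N_{xy}C_{xy}$.

Let $q=2^n$. For $1\le i\le n$, the Jordan--Wigner matrices
\[
 \Gamma_i=\begin{pmatrix}1&0\\0&-1\end{pmatrix}^{\otimes(i-1)}\otimes
 \begin{pmatrix}0&1\\1&0\end{pmatrix}\otimes I_2^{\otimes(n-i)}
\]
are symmetric and square to $I_q$. For $i<j$ we have
$\Gamma_i\Gamma_j=-\Gamma_j\Gamma_i$, because the $i$-th tensor factors
anticommute and all the others commute. Hence the symmetric matrices
$U_x=\sum_iu_x(i)\Gamma_i$ satisfy
\begin{equation}\label{eq:clifford}
 U_xU_y+U_yU_x=2C_{xy}I_q.
\end{equation}
Taking $y=x$ shows that each $U_x$ is orthogonal. So is the block-diagonal
matrix $U=\diag(U_1,\ldots,U_n)$.

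\subsection{Minimax theorem}
We use von Neumann's theorem in the following standard form; see, for
example, \cite{Sion}.

\begin{theorem}[Minimax]\label{thm:minimax}
Let $\mathcal C$ and $\mathcal K$ be nonempty compact convex subsets of
Euclidean spaces, and let $\Psi\colon\mathcal C\times\mathcal K\to\R$ be
affine in each variable. Then
\[
 \max_{C\in\mathcal C}\min_{K\in\mathcal K}\Psi(C,K)
 =\min_{K\in\mathcal K}\max_{C\in\mathcal C}\Psi(C,K).
\]
\end{theorem}

\section{Comparisons of lower and upper spectral gaps}\label{sec:proof}

\subsection{Matrix lemma}
We first choose $C$. Only the case $t=1$ of the next lemma is needed for
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:choice}
For every $t\ge0$ there is a correlation matrix $C$ such that
\begin{equation}\label{eq:choice}
 N\circ C+2tN+t^2\rho I\succeq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of correlation matrices and $\mathcal K$ the set
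of positive semidefinite $n\times n$ matrices of trace one. Both are compact
and convex, and
\[
 \Psi(C,K)=\Tr\bigl[(N\circ C+2tN+t^2\rho I)K\bigr]
\]
is affine in each variable. Any $K\in\mathcal K$ is the Gram matrix of
vectors $r_xu_x$ with $r_x\ge0$ and $\norm{u_x}=1$. Put
$C_{xy}=\ip{u_x}{u_y}$, so that $K_{xy}=r_xr_yC_{xy}$. Since
$\sum_xr_x^2=1$, we have $\rho\ge\sum_{x,y}N_{xy}r_xr_y$, and therefore
\[
 \Psi(C,K)=\sum_{x,y}N_{xy}r_xr_y\bigl(C_{xy}^2+2tC_{xy}\bigr)+t^2\rho
 \ge\sum_{x,y}N_{xy}r_xr_y(C_{xy}+t)^2\ge0.
\]
By Theorem~\ref{thm:minimax}, a single $C\in\mathcal C$ satisfies
$\Psi(C,K)\ge0$ for all $K\in\mathcal K$. Taking $K=ff^{\mathsf T}$ for unit
vectors $f$ gives \eqref{eq:choice}.
\end{proof}

\subsection{Individual spectral gaps}

\begin{lemma}\label{lem:individual}
For every correlation matrix $C$ and every $1\le m\le n$,
\[
 2\lambda_m(N\circ C)\le\lambda_m+\rho.
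\]
\end{lemma}

\begin{proof}
Let $F\in(\R^q)^n$. By \eqref{eq:clifford} and the Cauchy--Schwarz inequality,
\begin{align*}
 2C_{xy}\ip{F_x}{F_y}
 &=\ip{U_xF_x}{U_yF_y}+\ip{U_yF_x}{U_xF_y}\\
 &\le\ip{U_xF_x}{U_yF_y}+\norm{F_x}\norm{F_y}.
\end{align*}
Multiply by $N_{xy}\ge0$ and sum over $x,y$. Since
$\sum_{x,y}N_{xy}\norm{F_x}\norm{F_y}\le\rho\norm F^2$, we get
\[
 2(N\circ C)\otimes I_q\preceq U^{\mathsf T}(N\otimes I_q)U+\rho I.
\]
As $U$ is orthogonal, the $mq$-th largest eigenvalues of the two sides are
$2\lambda_m(N\circ C)$ and $\lambda_m+\rho$. Now apply \eqref{eq:monotone}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:individual} in Theorem~\ref{thm:main}]
Take $C$ from Lemma~\ref{lem:choice} with $t=1$, and put
$\eta_j=\rho-\lambda_j(N\circ C)$. Since $N\circ C\succeq-2N-\rho I$,
\eqref{eq:monotone} gives $\lambda_j(N\circ C)\ge-2\lambda_{n-j+1}-\rho$,
that is,
\begin{equation}\label{eq:eta}
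 \eta_j\le2\delta_j\qquad(1\le j\le n).
\end{equation}
Lemma~\ref{lem:individual} says that $\gamma_m\le2\eta_m$. Hence
$\gamma_m\le4\delta_m$.
\end{proof}

\subsection{Sums of spectral gaps}

\begin{lemma}[Bapat--Sunder~\cite{BS}]\label{lem:sums}
For every correlation matrix $C$ and every $1\le m\le n$,
\[
 \sum_{j=1}^m\lambda_j(N\circ C)\le\sum_{j=1}^m\lambda_j.
\]
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_m$ be orthonormal eigenvectors for the $m$ largest
eigenvalues of $N\circ C$, and let $e_1,\ldots,e_q$ be the standard basis of
$\R^q$. The $mq$ vectors $v_{jk}=U(f_j\otimes e_k)$ are orthonormal. By
\eqref{eq:clifford}, $\ip{U_xe_k}{U_ye_k}=C_{xy}$, so
\[
 \ip{v_{jk}}{(N\otimes I_q)v_{jk}}
 =\sum_{x,y}N_{xy}C_{xy}f_j(x)f_j(y)=\lambda_j(N\circ C).
\]
Sum over $j$ and $k$, apply \eqref{eq:fan} to $N\otimes I_q$, and divide
by $q$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sums} in Theorem~\ref{thm:main}]
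With $C$ and $\eta_j$ as in the proof of \eqref{eq:individual},
Lemma~\ref{lem:sums} and \eqref{eq:eta} give
\[
 \sum_{j=1}^m\gamma_j\le\sum_{j=1}^m\eta_j\le2\sum_{j=1}^m\delta_j.\qedhere
\]
\end{proof}

\section{Refinements and sharpness}\label{sec:sharp}

In \cite[Sections~3.2 and~3.3]{DHLZ}, Theorem~\ref{thm:main} is deduced from
two stronger nonlinear estimates. Both follow from our lemmas by varying $t$.

\begin{corollary}\label{cor:nonlinear}
For every $1\le m\le n$,
\[
 \lambda_{n-m+1}\ge-\sqrt{\frac{\rho(\rho+\lambda_m)}2},\qquad
 \Biggl(\sum_{j=n-m+1}^n\lambda_j\Biggr)^2\le m\rho\sum_{j=1}^m\lambda_j.
\]
\end{corollary}

\begin{proof}
We may assume $\rho>0$. Put $a=-\lambda_{n-m+1}$ and
$b=-\sum_{j=n-m+1}^n\lambda_j$. For $t\ge0$, the matrix $C$ of
Lemma~\ref{lem:choice} satisfies
$\lambda_j(N\circ C)\ge-2t\lambda_{n-j+1}-t^2\rho$ for all $j$. By
Lemmas~\ref{lem:individual} and~\ref{lem:sums},
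\[
 2ta-t^2\rho\le\frac{\rho+\lambda_m}2,\qquad
 2tb-mt^2\rho\le\sum_{j=1}^m\lambda_j.
\]
The first claim is trivial if $a<0$, and otherwise follows by taking
$t=a/\rho$. If $b\ge0$, the second follows by taking $t=b/(m\rho)$. If $b<0$,
it is the product of $0<-b\le m\rho$ and $0<-b\le\sum_{j=1}^m\lambda_j$.
\end{proof}

\begin{remark}[Avoiding the minimax theorem]\label{rem:maxcut}
Suppose that $Nh=\rho h$ for a strictly positive vector $h$. This case
suffices for Theorem~\ref{thm:main}: add $\varepsilon>0$ to every entry of
$N$, use the Perron--Frobenius theorem, and let $\varepsilon\to0$. Put
$w_{xy}=N_{xy}h_xh_y$, and let $C=(\ip{u_x}{u_y})$ minimize
$\sum_{x,y}w_{xy}C_{xy}$ among correlation matrices. This is the semidefinite
relaxation of the maximum cut problem~\cite{GW}. We check that $C$ satisfies
\eqref{eq:choice} with $t=1$.

Given $f\in\R^n$, put $g_x=f_x/h_x$, $p_{xy}=g_xg_y$ and
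$\sigma_{xy}=(g_x^2+g_y^2)/2$. The unit vectors
$(\cos(sg_x)u_x,\sin(sg_x))\in\R^{n+1}$ have inner products
$C_{xy}+s^2(p_{xy}-C_{xy}\sigma_{xy})+O(s^4)$ as $s\to0$. Minimality therefore
gives $\sum_{x,y}w_{xy}(p_{xy}-C_{xy}\sigma_{xy})\ge0$. Since
$\rho\norm f^2=\sum_{x,y}w_{xy}\sigma_{xy}$, we obtain
\begin{align*}
 \ip f{(N\circ C+2N+\rho I)f}
 &=\sum_{x,y}w_{xy}(p_{xy}-C_{xy}\sigma_{xy})\\
 &\quad+\frac12\sum_{x,y}w_{xy}(1+C_{xy})(g_x+g_y)^2\ge0.
\end{align*}
\end{remark}

The constants of Theorem~\ref{thm:main} are optimal for each $m\ge2$, by
examples built from odd cycles \cite[Section~5]{DHLZ}. Odd cycles also show
that no constant in \eqref{eq:three} can be improved.

\begin{example}[Odd cycles]
Let $N$ be the normalized adjacency matrix of the cycle on
$\mathbb Z/n\mathbb Z$, with $n\ge3$ odd. Put $a=\cos(\pi/n)$ and
$\theta=\pi-\pi/n$, and take $u_x=(\cos\theta x,\sin\theta x)$. Then
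$N\circ C=-aN$ and $\lambda_n=\lambda_{n-1}=-a$, so
$N\circ C+2N+I\succeq(1-a)^2I\succeq0$. Moreover,
\[
 \delta_1=\delta_2=1-a,\qquad \eta_1=\eta_2=1-a^2,\qquad
 \gamma_1=0,\qquad \gamma_2=2(1-a^2).
\]
For $m=2$, the last two inequalities in \eqref{eq:three} are equalities, and
$\eta_2/\delta_2=1+a\to2$ as $n\to\infty$.
\end{example}

\end{document}
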